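\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\title[Increasing stability with partial data]{Increasing stability of an inverse boundary value problem for the Schr\"odinger equation with partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the recovery of a potential in the Schr\"odinger equation at one large wavenumber $k$ from measurements on a part of the boundary. For local data on a set satisfying the multiplier condition, and $H^s$ potentials known near the boundary, we prove Lipschitz stability with constant $Ck^{1/2}$ up to a remainder of order $k^{-s}$. This order is optimal even for full data. For data on opposite faces of a transversally anisotropic manifold, we obtain a polynomial constant and an algebraic remainder with no assumption near the boundary. An example shows that some geometric condition is necessary.
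\end{abstract}
\maketitle

\section{Introduction}
This article concerns an inverse boundary value problem for the Schr\"odinger equation at a fixed wavenumber $k\geq1$,
\begin{equation}\label{main_eq}
L_qu:=\Delta_gu+k^2u-qu=0\quad\text{in }M.
\end{equation}
Here $(M,g)$ is a compact Riemannian manifold of dimension $n\geq3$ with smooth boundary, and $q$ is a bounded, possibly complex, potential. The goal is to determine $q$ from the Dirichlet-to-Neumann (DtN) map when sources and receivers are confined to parts of $\partial M$.

For full data and Euclidean $g$, uniqueness is due to Sylvester and Uhlmann \cite{SU}. The stability is logarithmic \cite{Al} and no better \cite{Ma}, but it improves as $k$ grows. If $\epsilon$ is the distance between the data of two potentials obeying a priori smoothness bounds, then in suitable norms
\begin{equation}\label{goal}
\|q_1-q_2\|\leq Ck^a\epsilon+Ck^{-\gamma}
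\end{equation}
for some $a,\gamma>0$. See \cite{Is,IN,INUW}, where the remainder also decays with $\epsilon$, and \cite{Isaev,KUW} for instability results. High frequency results on manifolds were obtained in \cite{UW,MSS,KMSSS,CKSU}. Lu and Zhai \cite{LZ} proved increasing stability for a linearized cubic equation on transversally anisotropic manifolds. All of these works use the whole boundary.

For partial data, uniqueness from the front and back faces of the boundary was proved in \cite{BU,KSU,KS}, and double-logarithmic stability in \cite{HW,CDR}. Uniqueness from an arbitrary patch has recently been announced for smooth metrics at zero frequency \cite{OA}. Increasing stability is known when the inaccessible part of the boundary is flat, so that solutions can be reflected across it \cite{Li,CH}. When it is curved, the estimates that we know of lose one of the two features of \eqref{goal}. Choudhury and Krishnan \cite{CK} use arbitrary Dirichlet data and Neumann data on slightly more than half of the boundary, and their remainder is of logarithmic type in $k$. Krupchyk and Uhlmann \cite{KU}, and later \cite{GRZ,ZY}, allow an arbitrary patch and assume that the potential is known near the boundary. Their constants grow at least exponentially in $k$.\\

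We prove \eqref{goal} for two classical types of partial data, with no flatness assumption. The obstacle is the following. In \cite{BU,KSU} the unmeasured part of the boundary is handled by a Carleman estimate with weight $e^{\tau x_1}$. This gains a factor $\tau^{-1/2}$ and costs a factor $e^{C\tau}$ in front of $\epsilon$, so a polynomial constant forces $\tau=O(\log k)$.

As in \cite{LZ}, the wavenumber serves as the large parameter of the complex geometrical optics (CGO) solutions. Here the wavenumber pays for flattening the weight. For instance, we keep the growth rate $\tau=k^{1/5}$ in a slab of width comparable to $1/\tau$, and make the weight bounded outside it. The resulting error has order zero and is small for large $k$. We obtain solutions that vanish on the inaccessible boundary, have no exponential growth, and have small remainders on one side of a prescribed level set.

Several other ingredients are known. We use the multiplier identity of Rellich and Morawetz (see \cite{Lions}) and construct solutions by duality as in \cite{KSU}. Convexity is known to improve the dependence on $k$ in unique continuation and Runge approximation \cite{HI,GRZ}. Averaging over CGO frequencies appears in \cite{HT}, and layer stripping along short rays in \cite{UV}.\\

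Let $\mathcal D=H^2(M)\cap H^1_0(M)$. We call $u\in L^2(M)$ a solution of \eqref{main_eq} with boundary value $h\in L^2(\partial M)$ if
\begin{equation}\label{weak}
\int_Mu\,L_qz=\int_{\partial M}h\,\partial_\nu z\quad\text{for all }z\in\mathcal D,
\end{equation}
where $\nu$ is the outer unit normal. We assume that $L_{q_j}$ is injective on $\mathcal D$ for $j=1,2$, so that the DtN maps $\Lambda_j$ exist. No lower bound on the distance from $k^2$ to the spectra is assumed. Put $f=q_1-q_2$. If $u_1,u_2$ are the solutions for $q_1,q_2$ with the same boundary value $h$, then $w=u_1-u_2$ satisfies
\begin{equation}\label{eq_w}
w\in\mathcal D,\qquad L_{q_2}w=fu_1,\qquad\partial_\nu w=(\Lambda_1-\Lambda_2)h.
\end{equation}
In particular, $\Lambda_1-\Lambda_2$ is bounded on $L^2(\partial M)$. The two settings are as follows.

\noindent\textbf{Local data.} Here $M\subset\R^n$ is Euclidean, and $\Gamma\subset\partial M$ is an open set satisfying the multiplier condition: there is $\varphi\in C^\infty(M)$ such that
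\begin{equation}\label{mult}
\nabla^2\varphi>0\ \text{ in }M,\qquad\partial_\nu\varphi\leq0\ \text{ on }\partial M\setminus\Gamma.
\end{equation}
For example, $\Gamma$ can be $\{(x-x_0)\cdot\nu>0\}$ for any $x_0\in\R^n$, or any neighborhood of the front face $\{\nu\cdot e\geq0\}$ in a direction $e$. We set
\[
\epsilon=\|1_\Gamma(\Lambda_1-\Lambda_2)1_\Gamma\|_{L^2(\partial M)\to L^2(\partial M)}.
\]

\noindent\textbf{Data on opposite faces.} Here $M\subset\subset\R\times M_0^{\mathrm{int}}$ and $g=\dd x_1^2+g_0$, where $(M_0,g_0)$ is simple. This includes all smooth bounded Euclidean domains. Let $\nu_1=\langle\partial_1,\nu\rangle$, and let $\Gamma_\pm$ be open neighborhoods of $\{\pm\nu_1\geq0\}$ in $\partial M$. We set
\[
\epsilon=\|1_{\Gamma_+}(\Lambda_1-\Lambda_2)1_{\Gamma_-}\|_{L^2(\partial M)\to L^2(\partial M)}.
\]

In both settings the problem is:\\

\textbf{Estimate $q_1-q_2$ by $\epsilon$, with a constant polynomial in $k$ and a remainder that is a negative power of $k$.}\\

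The CGO solutions are constructed in Section \ref{CGO}. Section \ref{proof} contains the main theorems, their proofs, and two examples showing their limits.

\section{Complex Geometrical Optics solutions}\label{CGO}
We write $\|\cdot\|$ for the norm of $L^2(M)$, and $\|\cdot\|_E$ for that of $L^2(E)$, where $E$ is a subset of $M$ or of $\partial M$. Throughout this section $\|q\|_{L^\infty}\leq\mathcal M$ and $k\geq k_0$, where $k_0$ and all constants depend only on the geometry, on $\mathcal M$ and on fixed cutoff functions.

Let $z\in\mathcal D$ and $G=(\Delta_g+k^2)z$. For real $\Phi\in C^4(M)$, integration by parts gives the multiplier identity
\begin{equation}\label{rellich}
\begin{split}
&2\int_M\nabla^2\Phi(\nabla z,\nabla\bar z)-\int_{\partial M}\partial_\nu\Phi\,|\partial_\nu z|^2\\
&\qquad=\frac12\int_M(\Delta_g^2\Phi)|z|^2-\operatorname{Re}\int_MG\,\big(2\langle\nabla\Phi,\nabla\bar z\rangle+\bar z\Delta_g\Phi\big).
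\end{split}
\end{equation}
The function $\Phi$ takes the place of the exponential weight. Estimates derived from \eqref{rellich} produce solutions through the next lemma.

\begin{lemma}\label{duality}
Let $E\subset M$ and $\Sigma\subset\partial M$ be measurable, let $0<\delta\leq1$, and put
\[
\mathcal N(z)=\|L_qz\|_E+\delta\|L_qz\|+\|\partial_\nu z\|_\Sigma.
\]
There are bounded linear maps $v\mapsto r\in L^2(M)$ and $v\mapsto h\in L^2(\Sigma)$ on $L^2(M)$ such that $u=v+r$ solves \eqref{main_eq} with boundary value $h$, extended by zero. If $|\int_MvL_qz|\leq A\,\mathcal N(z)$ for all $z\in\mathcal D$, then
\[
\|h\|_\Sigma+\|r\|+\delta^{-1}\|r\|_{M\setminus E}\leq CA
\]
with an absolute constant $C$.
\end{lemma}
\begin{proof}
Let $Tz=(L_qz|_E,\delta L_qz,\partial_\nu z|_\Sigma)\in L^2(E)\oplus L^2(M)\oplus L^2(\Sigma)$. The functional $Tz\mapsto\int_MvL_qz$ is bounded on the range of $T$. Extend it by continuity, and by zero on the orthogonal complement. It is then given by integration against a triple $(-r_1,-r_2,h)$, which depends linearly on $v$ and has norm at most $\sqrt3A$. Extend $r_1$ by zero and put $r=r_1+\delta r_2$. Then $u=v+r$ satisfies \eqref{weak}.
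\end{proof}

We first consider local data.

\begin{lemma}\label{convex}
Assume \eqref{mult}. Fix $b\in\R$ and put $\rho=(\varphi-b)_+$. Then for $z\in\mathcal D$,
\[
k\|\rho^3z\|+\|z\|\leq C\big(\|L_qz\|_{\{\varphi\geq b\}}+k^{-1}\|L_qz\|+\|\partial_\nu z\|_\Gamma\big).
\]
\end{lemma}
\begin{proof}
Taking $\Phi=\varphi$ in \eqref{rellich} gives $\|\nabla z\|\leq C(\|G\|+\|z\|+\|\partial_\nu z\|_\Gamma)$. Also $k^2\|z\|^2\leq\|\nabla z\|^2+\|G\|\|z\|$ and $G=L_qz+qz$. Hence, for $k\geq k_0$,
\begin{equation}\label{global1}
k\|z\|\leq C\big(\|L_qz\|+\|\partial_\nu z\|_\Gamma\big).
\end{equation}
Next take $\Phi=\rho^7$. We have $\nabla^2\Phi\geq c\rho^6$ and $|\nabla\Phi|\leq C\rho^6$, and $\partial_\nu\Phi\leq0$ outside $\Gamma$. Therefore
\[
\|\rho^3\nabla z\|\leq C\big(\|G\|_{\{\varphi\geq b\}}+\|z\|+\|\partial_\nu z\|_\Gamma\big).
\]
The same bound holds for $k\|\rho^3z\|$, because
\[
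k^2\|\rho^3z\|^2=\|\rho^3\nabla z\|^2-\frac12\int_M\Delta(\rho^6)|z|^2+\operatorname{Re}\int_M\rho^6G\bar z.
\]
It remains to substitute $G=L_qz+qz$ and to estimate $\|z\|$ by \eqref{global1}.
\end{proof}

We need these solutions for all directions at once. Let $S_k=\{\zeta\in\R^n:|\zeta|=k\}$, with surface measure $\dd\zeta$. A continuous family $(w_\zeta)_{\zeta\in S_k}$ in an $L^2$ space has \emph{size at most $A$} if
\[
\Big\|\int_{S_k}c(\zeta)w_\zeta\,\dd\zeta\Big\|\leq A\|c\|_{L^2(S_k)}\quad\text{for all }c\in L^2(S_k).
\]
Equivalently, $\int_{S_k}|\ell(w_\zeta)|^2\dd\zeta\leq A^2\|\ell\|^2$ for every bounded linear functional $\ell$. If $a\in C_c^\infty(\R^n\times S^{n-1})$, the family $a(x,\zeta/k)e^{\pm\ii\zeta\cdot x}$ has size $O(1)$ in $L^2(\R^n)$. Indeed, its Gram kernel is $O(\langle\zeta-\zeta'\rangle^{-n})$ by integration by parts, and Schur's test applies on $S_k$ uniformly in $k$.

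\begin{proposition}\label{cgo_local}
Assume \eqref{mult}. Let $b\in\R$, $d>0$ and $a\in C_c^\infty(M^{\mathrm{int}}\times S^{n-1})$. Suppose that $\omega\cdot\nabla_xa(x,\omega)=0$ whenever $\varphi(x)<b+d$. For either sign there are solutions
\[
u_\zeta=a(x,\zeta/k)e^{\pm\ii\zeta\cdot x}+r_\zeta,\qquad\zeta\in S_k,
\]
of \eqref{main_eq} whose boundary values $h_\zeta$ vanish outside $\Gamma$ and satisfy $\|h_\zeta\|_\Gamma\leq C$. The families $u_\zeta$ and $h_\zeta$ have size $O(1)$, and the family $r_\zeta$ has size $O(k^{-1})$ in $L^2(\{\varphi<b\})$.
\end{proposition}
\begin{proof}
Let $v_\zeta=a(x,\zeta/k)e^{\pm\ii\zeta\cdot x}$. Then
\[
L_qv_\zeta=\pm2\ii k\,(\omega\cdot\nabla_xa)e^{\pm\ii\zeta\cdot x}+(\Delta a-qa)e^{\pm\ii\zeta\cdot x},\qquad\omega=\zeta/k.
\]
The first term is supported where $\rho\geq d$. The two terms form families of size $O(k)$ and $O(1)$. Thus $v=\int c(\zeta)v_\zeta\dd\zeta$ satisfies
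\[
\Big|\int_MvL_qz\Big|=\Big|\int_MzL_qv\Big|\leq C\|c\|_{L^2(S_k)}\big(k\|\rho^3z\|+\|z\|\big).
\]
For a single $v_\zeta$ the same holds with $1$ in place of $\|c\|_{L^2(S_k)}$. Now apply Lemma \ref{convex}, and Lemma \ref{duality} with $E=\{\varphi\geq b\}$, $\Sigma=\Gamma$ and $\delta=k^{-1}$. The size bounds follow from the linearity of the maps in Lemma \ref{duality}.
\end{proof}

We now turn to opposite faces. As in \cite{LZ}, the solutions are built from a function of $x_1$ and a quasimode on $M_0$. We calibrate
\[
\tau=k^{1/5}.
\]
Fix a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$. For $t\in\R$ put
\[
\chi_t(x_1)=\tau^{1/2}\chi(\tau(x_1-t)),\qquad B(t)=1+\|\chi_t\|_{\partial M}.
\]
By Fubini's theorem, the integral of $B(t)^2$ over any fixed bounded interval is bounded uniformly in $k$. Let $E_\pm=M\cap\{\pm(x_1-t)\geq1/\tau\}$ and
\[
\mathcal N_\pm(z)=\|L_qz\|_{E_\pm}+\tau^{-1/2}\|L_qz\|+\|\partial_\nu z\|_{\Gamma_\pm}.
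\]

\begin{lemma}\label{slab}
For $z\in\mathcal D$ we have, uniformly in $t$,
\[
\tau^2\|z\|+\|\partial_\nu z\|_{\partial M\cap\{|x_1-t|\leq1/\tau\}}\leq C\mathcal N_\pm(z).
\]
\end{lemma}
\begin{proof}
By symmetry we may take the upper sign. There is $c>0$ with $\nu_1\leq-c$ outside $\Gamma_+$. For $\Phi=\Phi(x_1)$ with $\Phi'=m\geq0$ and $m\leq C$, identity \eqref{rellich} therefore gives
\begin{equation}\label{rellich1}
\begin{split}
&2\int_Mm'|\partial_1z|^2+c\int_{\partial M}m|\partial_\nu z|^2\\
&\qquad\leq C\|\partial_\nu z\|_{\Gamma_+}^2+\frac12\int_M|m'''||z|^2+\int_M|G|\big(2m|\partial_1z|+|m'||z|\big).
\end{split}
\end{equation}
First take $m=m_0:=x_1+C_0$, with $C_0$ chosen so that $m_0\geq1$ on $M$. Since $\|z\|\leq C\|\partial_1z\|$, we obtain
\begin{equation}\label{global2}
\|\partial_\nu z\|_{\partial M}\leq C\big(\|G\|+\|\partial_\nu z\|_{\Gamma_+}\big).
\end{equation}

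The manifold $M$ is nontrapping. By \cite[Proposition 3.1]{MSS}, on such a manifold and for large $k$ the equation $(\Delta_g+k^2)U=\bar z$ has a solution $U\in H^2(M)$ with $k\|U\|+\|\nabla U\|\leq C\|z\|$. The trace inequality gives $\|U\|_{\partial M}\leq Ck^{-1/2}\|z\|$. We insert this and \eqref{global2} into
\[
\|z\|^2=\int_MUG-\int_{\partial M}U\partial_\nu z
\]
and absorb the term $qz$ of $G$. The result is
\begin{equation}\label{global3}
\tau^{5/2}\|z\|=k^{1/2}\|z\|\leq C\big(\|L_qz\|+\|\partial_\nu z\|_{\Gamma_+}\big).
\end{equation}
In particular, $\tau^2\|z\|\leq C\mathcal N_+(z)$.

Now choose a nondecreasing $\Theta\in C^3(\R)$ that equals $(\sigma+2)_+^4$ for $\sigma\leq1$ and is constant for $\sigma\geq2$. Take the flattened weight
\[
m=m_0(x_1)\,\Theta(\tau(x_1-t)).
\]
It satisfies $0\leq m'\leq C\tau$ and $|m'''|\leq C\tau^3$, and $m\geq1$ for $x_1\geq t-1/\tau$. Moreover, $m^2\leq Cm'$ on $M$ and $m^2\leq C\tau^{-1}m'$ outside $E_+$. The Cauchy--Schwarz inequality in \eqref{rellich1} gives
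\[
\int_{\partial M}m|\partial_\nu z|^2\leq C\big(\|\partial_\nu z\|_{\Gamma_+}^2+\|G\|_{E_+}^2+\tau^{-1}\|G\|^2+\tau^3\|z\|^2\big).
\]
By \eqref{global3} and $G=L_qz+qz$, the right side is at most $C\mathcal N_+(z)^2$.
\end{proof}

\begin{proposition}\label{cgo_faces}
Let $V\in C^\infty(M_0)$ satisfy $|V|+|(\Delta_{g_0}+k^2)V|\leq1$, and let $v=\chi_t(x_1)V(x')$. Then
\begin{equation}\label{test}
\Big|\int_MvL_qz\Big|\leq CB(t)\,\mathcal N_\pm(z),\qquad z\in\mathcal D.
\end{equation}
There is a solution $u=v+r$ of \eqref{main_eq} whose boundary value $h$ vanishes outside $\Gamma_-$, and
\[
\|h\|_{\Gamma_-}+\|r\|+\tau^{1/2}\|r\|_{M\setminus E_-}\leq CB(t).
\]
\end{proposition}
\begin{proof}
We have $\|L_qv\|\leq C\tau^2$ and $\|v\|_{\partial M}\leq B(t)$, and $v$ is supported where $|x_1-t|\leq1/\tau$. So \eqref{test} follows from Green's formula and Lemma \ref{slab}. The second assertion is Lemma \ref{duality} with $\mathcal N=\mathcal N_-$.
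\end{proof}

\section{Proof of the main results}\label{proof}
We now state the stability estimates. In both of them $\|q_j\|_{L^\infty}\leq\mathcal M$ and $k\geq1$, and the constants are independent of $k$, $q_1$ and $q_2$.

\begin{theorem}[Local data]\label{thm_local}
Let $M\subset\R^n$, $n\geq3$, and let $\Gamma$ satisfy \eqref{mult}. Suppose that $q_1-q_2$ is supported in a fixed compact set $K\subset M^{\mathrm{int}}$. Then
\begin{equation}\label{est_local}
\|q_1-q_2\|_{H^{-1/2}(\R^n)}\leq C\epsilon+Ck^{-1/2}\|q_1-q_2\|_{L^2}.
\end{equation}
Consequently, for every $s>0$,
\begin{equation}\label{est_local2}
\|q_1-q_2\|_{L^2}\leq Ck^{1/2}\epsilon+C_sk^{-s}\|q_1-q_2\|_{H^s(\R^n)}.
\end{equation}
\end{theorem}

\begin{theorem}[Opposite faces]\label{thm_faces}
Let $M\subset\subset\R\times M_0^{\mathrm{int}}$, $n\geq3$, with $M_0$ simple. Then
\begin{equation}\label{est_faces}
\|q_1-q_2\|_{H^{-n-2}(M)}\leq C\epsilon+Ck^{-1/10}\|q_1-q_2\|_{L^\infty}.
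\end{equation}
If also $\|q_1-q_2\|_{H^s(M)}\leq\mathcal M$ with $s>n/2$, then for every $0<\gamma<\frac{2s-n}{10(3n+4)}$,
\begin{equation}\label{est_faces2}
\|q_1-q_2\|_{L^\infty}\leq k^{1/10}\epsilon+C_{s,\gamma}k^{-\gamma}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm_faces} does not require the potentials to agree near the boundary, or even on it. In Section \ref{examples} we show that the order $k^{-s}$ in \eqref{est_local2} is optimal, and that without \eqref{mult} there may be no estimate of the form \eqref{goal}.
\end{remark}

The estimates are trivial for bounded $k$, so we assume $k\geq k_0$. Let $u$ and $u'$ be solutions for $q_1$ and $q_2$, with boundary values $h$ and $h'$. Taking $z=w$ from \eqref{eq_w} in \eqref{weak} for $u'$ gives Alessandrini's identity
\begin{equation}\label{identity}
\int_Mfuu'=\int_{\partial M}h'\,(\Lambda_1-\Lambda_2)h.
\end{equation}

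\subsection{Averaged products of CGO solutions}
In this subsection $M\subset\R^n$, and $F$ is a bounded function supported in $K$. For two families $w,w'$ put
\[
[F;w,w']^2=k^{1-n}\int_{S_k}\int_{S_k}\Big|\int Fw_\zeta w'_{\zeta'}\,\dd x\Big|^2\dd\zeta\,\dd\zeta'.
\]
Suppose that one family has size $O(k^{-1})$ in $L^2(\{F\neq0\})$ and that the other, say $w'$, satisfies
\begin{equation}\label{pointwise}
\int_{S_k}|w'_\zeta(x)|^2\dd\zeta\leq Ck^n,\qquad x\in K.
\end{equation}
Then
\begin{equation}\label{negligible}
[F;w,w']^2\leq Ck^{-1-n}\int_{S_k}\|Fw'_\zeta\|^2\dd\zeta\leq Ck^{-1}\|F\|^2.
\end{equation}
Every family of solutions of \eqref{main_eq} of size $O(1)$ satisfies \eqref{pointwise}. Indeed, the local elliptic estimate on a ball of radius $1/k$ gives $|u(x)|\leq Ck^{n/2}\|u\|$ for solutions $u$ and $x\in K$.

\begin{lemma}\label{upper}
If $u,u'$ are families of solutions for $q_1,q_2$ of size $O(1)$, then
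\[
[F;u,u']\leq C\|F\|_{H^{-1/2}}+Ck^{-1/2}\|F\|.
\]
\end{lemma}
\begin{proof}
Let $\psi\in C_c^\infty(M^{\mathrm{int}})$ equal $1$ on $K$. By Caccioppoli's inequality, every solution $u$ satisfies $\|(\Delta+k^2)(\psi u)\|\leq Ck\|u\|$. Write $\psi u_\zeta=U_\zeta+W_\zeta$, where $\widehat{U_\zeta}$ is the restriction of $\widehat{\psi u_\zeta}$ to $\{|\xi|\leq2k\}$. Then $W$ has size $O(k^{-1})$, and
\[
\widehat{U_\zeta}=m\,Y_\zeta,\qquad m(\xi)=\langle|\xi|-k\rangle^{-1}1_{\{|\xi|\leq2k\}},
\]
with a family $Y$ of size $O(1)$. Since $\int m^2\leq Ck^{n-1}$, the family $U$ satisfies \eqref{pointwise}. Decompose $u'$ in the same way. On $K$ we have $uu'=UU'+Wu'+UW'$, and the last two terms are covered by \eqref{negligible}.

For the first term, the Hilbert--Schmidt norm of the kernel $\hat F(-\xi-\xi')m(\xi)m(\xi')$ gives
\[
[F;U,U']^2\leq Ck^{1-n}\int|\hat F(p)|^2\,(m^2*m^2)(p)\,\dd p.
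\]
It suffices to show that $m^2*m^2\leq Ck^{n-1}\langle p\rangle^{-1}$. This is clear for $|p|\leq1$. For $|p|\geq1$ use the variables $r=|\xi|$ and $r'=|p-\xi|$. After integration around the axis $\R p$, the volume element is $c_n\varrho^{n-3}rr'|p|^{-1}\dd r\,\dd r'$, where $\varrho\leq r$ is the distance to the axis. The bound follows because $r,r'\leq2k$ and $\langle r-k\rangle^{-2}$ is integrable.
\end{proof}

Let $X_\omega F(x)=\int F(x+t\omega)\dd t$, $x\in\omega^\perp$, be the X-ray transform.

\begin{lemma}\label{lower}
Let $a\in C_c^\infty(M^{\mathrm{int}}\times S^{n-1})$. Put $a_\omega=a(\cdot,\omega)$ and $v^\pm_\zeta=a_{\zeta/k}e^{\pm\ii\zeta\cdot x}$. Then
\[
\Big(\int_{S^{n-1}}\|X_\omega(a_\omega^2F)\|_{\omega^\perp}^2\dd\omega\Big)^{1/2}\leq C[F;v^+,v^-]+Ck^{-1/2}\|F\|.
\]
\end{lemma}
\begin{proof}
For $|\xi|<2k$ and $\omega\in S^{n-1}\cap\xi^\perp$, put $\sin\alpha=|\xi|/2k$ and
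\[
\theta=\omega\cos\alpha-\frac{\xi}{2k},\qquad\theta'=\omega\cos\alpha+\frac{\xi}{2k}.
\]
With $\zeta=k\theta$ and $\zeta'=k\theta'$ we have $\zeta'-\zeta=\xi$ and
\[
k^{1-n}\dd\zeta\,\dd\zeta'=|\xi|^{-1}\cos^{n-3}\alpha\,\dd\omega\,\dd\xi.
\]
Hence
\[
[F;v^+,v^-]^2\geq c\int_{|\xi|\leq k}\int_{S^{n-1}\cap\xi^\perp}\big|\widehat{a_\theta a_{\theta'}F}(\xi)\big|^2\dd\omega\,\frac{\dd\xi}{|\xi|}.
\]
Let $F^*=\langle\cdot\rangle^{-n-1}*|\hat F|$, so that $\|F^*\|_{L^2}\leq C\|F\|$. Since $|\theta-\omega|,|\theta'-\omega|\leq|\xi|/k$, we have
\[
\big|\widehat{a_\theta a_{\theta'}F}(\xi)-\widehat{a_\omega^2F}(\xi)\big|\leq C\frac{|\xi|}{k}F^*(\xi),\qquad\big|\widehat{a_\omega^2F}(\xi)\big|\leq CF^*(\xi).
\]
So we can replace $a_\theta a_{\theta'}$ by $a_\omega^2$, and then extend the integral to all $\xi$, with errors whose squares are $O(k^{-1}\|F\|^2)$. By the Fourier slice theorem,
\[
\int_{\R^n}\int_{S^{n-1}\cap\xi^\perp}\big|\widehat{a_\omega^2F}(\xi)\big|^2\dd\omega\,\frac{\dd\xi}{|\xi|}=(2\pi)^{n-1}\int_{S^{n-1}}\|X_\omega(a_\omega^2F)\|_{\omega^\perp}^2\dd\omega.\qedhere
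\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_local}}
Put $\eta=\epsilon+k^{-1/2}\|f\|$. Choose $R\in(0,1]$ and $c_0>0$ such that, for all $y\in K$, the ball $\overline{B(y,2R)}$ lies in $M^{\mathrm{int}}$ and on it
\[
\varphi(x)\geq\varphi(y)+\nabla\varphi(y)\cdot(x-y)+c_0|x-y|^2.
\]
Let $d=c_0R^2/5$, and choose $\delta\in(0,R)$ with $6\delta\sup|\nabla\varphi|\leq d$.

\noindent\textbf{Step 1: integrals over short lines.} Fix $y\in K$ and a unit vector $e$ with $\nabla\varphi(y)=|\nabla\varphi(y)|e$. Let $\chi_y\in C_c^\infty(B(y,2R))$ equal $1$ on $B(y,R)$. Let $\beta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, with $0\leq\beta\leq1$. With $\pi_\omega$ the orthogonal projection onto $\omega^\perp$, set
\[
a(x,\omega)=\chi_y(x)\,\beta\Big(\frac{\omega\cdot e}{\delta}\Big)\,\beta\Big(\frac{\pi_\omega(x-y)\cdot e}{\delta}\Big).
\]
The last two factors are constant along lines with direction $\omega$. On the support of $\omega\cdot\nabla_xa$ we therefore have $|x-y|\geq R$ and $|(x-y)\cdot e|\leq6\delta$, so that $\varphi(x)\geq\varphi(y)+4d$. Apply Proposition \ref{cgo_local} with $b=\varphi(y)+3d$. It gives families $u=v^++r$ for $q_1$ and $u'=v^-+r'$ for $q_2$, with boundary values $h$ and $h'$. By \eqref{identity} and the size bound for $h'$,
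\[
[f;u,u']^2\leq Ck^{1-n}\int_{S_k}\epsilon^2\|h_\zeta\|_\Gamma^2\dd\zeta\leq C\epsilon^2.
\]

Let $\kappa_y\in C^\infty(M)$ equal $0$ where $\varphi\leq\varphi(y)+2d$ and $1$ where $\varphi\geq b$. Put $F=(1-\kappa_y)f$. Lemma \ref{upper}, applied to $\kappa_yf$, gives
\[
[F;u,u']\leq C\big(\eta+\|\kappa_yf\|_{H^{-1/2}}\big).
\]
The families $r,r'$ have size $O(k^{-1})$ on $\{F\neq0\}$, and $uu'-v^+v^-=ru'+v^+r'$. By \eqref{negligible}, the same bound holds for $[F;v^+,v^-]$. Lemma \ref{lower} now yields
\begin{equation}\label{xray}
\Big(\int_{S^{n-1}}\|X_\omega(a_\omega^2F)\|_{\omega^\perp}^2\dd\omega\Big)^{1/2}\leq C\big(\eta+\|\kappa_yf\|_{H^{-1/2}}\big).
\end{equation}

\noindent\textbf{Step 2: local inversion.} For a unit vector $e'$ with $|e'-e|\leq\delta/4$, put
\[
F_{e'}=\beta\big(4(x-y)\cdot e'/\delta\big)\chi_y^2F.
\]
This function equals $f$ on $B(y,\delta/4)$. Let $\omega\perp e'$. Then $|\omega\cdot e|\leq\delta$, and $|\pi_\omega(x-y)\cdot e|\leq\delta$ on the support of $F_{e'}$. Thus $a_\omega=\chi_y$ on every line with direction $\omega$ that meets this support, and
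\[
|X_\omega F_{e'}|\leq|X_\omega(a_\omega^2F)|.
\]
Since $n\geq3$, we can apply the Fourier slice theorem in the hyperplanes orthogonal to $e'$. This gives
\[
\int_{S^{n-1}\cap e'^\perp}\|X_\omega F_{e'}\|_{\omega^\perp}^2\dd\omega=c\int\frac{|\widehat{F_{e'}}(\xi)|^2}{|\pi_{e'}\xi|}\dd\xi\geq c\|F_{e'}\|_{H^{-1/2}}^2.
\]
We integrate over $e'$ and use \eqref{xray}. For each fixed $\psi\in C_c^\infty(B(y,\delta/4))$ we have $\psi f=\psi F_{e'}$, and hence
\begin{equation}\label{step}
\|\psi f\|_{H^{-1/2}}\leq C\big(\eta+\|\kappa_yf\|_{H^{-1/2}}\big).
\end{equation}

\noindent\textbf{Step 3: layer stripping.} Cover $K$ by finitely many balls $B(y_j,\delta/4)$ with $y_j\in K$, numbered so that $\varphi(y_1)\geq\varphi(y_2)\geq\cdots$. Let $(\psi_j)$ be a subordinate partition of unity on $K$. For $i\geq j$ we have $\varphi\leq\varphi(y_j)+d$ on the support of $\psi_i$, so $\kappa_{y_j}\psi_i=0$. Therefore \eqref{step} gives
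\[
\|\psi_jf\|_{H^{-1/2}}\leq C\Big(\eta+\sum_{i<j}\|\psi_if\|_{H^{-1/2}}\Big).
\]
Induction on $j$ proves \eqref{est_local}.

Finally, splitting the Fourier transform at $|\xi|=\lambda\geq1$ gives
\[
\|f\|\leq(2\lambda)^{1/2}\|f\|_{H^{-1/2}}+\lambda^{-s}\|f\|_{H^s}.
\]
Take $\lambda=c_1k$ and insert \eqref{est_local}. If $c_1$ is small, the term containing $\|f\|$ is absorbed, and \eqref{est_local2} follows. For $k<1/c_1$ it is trivial.\qed

\subsection{Proof of Theorem \ref{thm_faces}}
Put $\eta=\epsilon+\tau^{-1/2}\|f\|_{L^\infty}$ and extend $f$ by zero. Let $V,V'$ satisfy the hypothesis of Proposition \ref{cgo_faces}. Let $u=\chi_tV+r$ be the solution for $q_1$ given there, and let $w$ be the function in \eqref{eq_w} for its boundary value $h$. On $E_+$ we have $u=r$, and $E_+\subset M\setminus E_-$. So, with $\mathcal N_+$ defined for $q_2$,
\[
\mathcal N_+(w)\leq\|fr\|_{E_+}+\tau^{-1/2}\|fu\|+\epsilon\|h\|_{\Gamma_-}\leq C\eta B(t).
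\]
We apply \eqref{test} to $\chi_tV'$ and $w$, and use that $\chi_t$ vanishes on $E_-$. This gives
\begin{equation}\label{layer}
\Big|\int_Mf\chi_t^2VV'\Big|\leq\Big|\int_M\chi_tV'L_{q_2}w\Big|+\Big|\int_Mfr\chi_tV'\Big|\leq C\eta B(t)^2.
\end{equation}

Let $M_1$ be a simple manifold containing $M_0$ in its interior, and let $I$ be the geodesic ray transform on $M_1$. For $y\in\partial M_1$, use polar normal coordinates $(\varrho,\theta)$ centered at $y$, with volume element $J\dd\varrho\,\dd\theta$. For a smooth function $\alpha(\theta)$ take
\[
V=e^{\ii k\varrho}J^{-1/2}\alpha(\theta),\qquad V'=e^{-\ii k\varrho}J^{-1/2}.
\]
Then $(\Delta_{g_0}+k^2)V=e^{\ii k\varrho}\Delta_{g_0}(J^{-1/2}\alpha)$, and similarly for $V'$. Put $f_t(x')=\int\chi_t^2f(x_1,x')\dd x_1$. After normalizing $V$ and $V'$, we obtain from \eqref{layer}
\begin{equation}\label{ray}
\Big|\int\alpha(\theta)\,If_t(y,\theta)\,\dd\theta\Big|\leq C\eta B(t)^2\|\alpha\|_{C^2},
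\end{equation}
uniformly in $y$.

On a simple manifold $I$ is injective, and $I^*I$ is an elliptic pseudodifferential operator of order $-1$ in the interior \cite{PSU}. We use a standard consequence, going back to \cite{PU}. Embed $M_1$ in a closed manifold, and let $\kappa\in C_c^\infty(M_1^{\mathrm{int}})$ be real and equal to $1$ near $M_0$. The operator
\[
\kappa I^*I\kappa+(1-\kappa)(1-\Delta)^{-1/2}(1-\kappa)
\]
is elliptic, symmetric and injective, hence an isomorphism $H^j\to H^{j+1}$. Every $\psi\in C^\infty(M_0)$ is therefore the restriction of $I^*I\tilde\psi$ for some smooth $\tilde\psi$ supported in $\operatorname{supp}\kappa$, with
\[
\|\tilde\psi\|_{C^2}\leq C\|\tilde\psi\|_{H^{n+1/2}}\leq C\|\psi\|_{H^{n+3/2}(M_0)}.
\]
Take $\alpha(\theta)=I\tilde\psi(y,\theta)|\langle\theta,\nu(y)\rangle|$ in \eqref{ray} and integrate over $y\in\partial M_1$. This gives
\[
\Big|\int_{M_0}f_t\psi\Big|\leq C\eta B(t)^2\|\psi\|_{H^{n+3/2}(M_0)}.
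\]

Now let $\Psi\in C_c^\infty(M^{\mathrm{int}})$. We apply the last estimate to $\psi=\Psi(t,\cdot)$, use the trace theorem, and integrate in $t$. Since
\[
\int\chi_t(x_1)^2\Psi(t,x')\dd t=\Psi(x_1,x')+O(\tau^{-1}\|\Psi\|_{C^1}),
\]
we obtain $|\int_Mf\Psi|\leq C\eta\|\Psi\|_{H^{n+2}}$. This is \eqref{est_faces}.

For \eqref{est_faces2}, let $n/2<\sigma<s$ and $\mu=(s-\sigma)/(s+n+2)$. Sobolev embedding, interpolation between $H^{-n-2}(M)$ and $H^s(M)$, and Young's inequality give
\[
\|f\|_{L^\infty}\leq C\|f\|_{H^\sigma}\leq C\eta^\mu\leq\tfrac12k^{1/10}\eta+Ck^{-\frac{\mu}{10(1-\mu)}}.
\]
Here $k^{1/10}\eta=k^{1/10}\epsilon+\|f\|_{L^\infty}$, so the term containing $\|f\|_{L^\infty}$ is absorbed. The exponent equals $\frac{s-\sigma}{10(\sigma+n+2)}$, which exceeds $\gamma$ when $\sigma$ is close to $n/2$.\qed

\subsection{Two examples}\label{examples}
Part (i) below is Mandache's example \cite{Ma} at high frequency; compare \cite{Isaev}. Part (ii) rules out \eqref{goal} for all $a$ and $\gamma$, since $\beta$ can be arbitrarily small. Theorem \ref{thm_local} does apply to the outer sphere of the same shell.

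\begin{proposition}
Let $s>0$. In each of the following cases there are, along a sequence $k\to\infty$, potentials $q_1,q_2$ that are bounded in $H^s\cap L^\infty$, are supported in a fixed compact subset of $M^{\mathrm{int}}$, and have local data with $\epsilon=O(k^{-N})$ for every $N$.
\begin{enumerate}
\item[(i)] $M=\{|x|\leq1\}$, $\Gamma=\partial M$, and $\|q_1-q_2\|\geq ck^{-s}$.
\item[(ii)] $M=\{1\leq|x|\leq4\}$, $\Gamma=\{|x|=1\}$, and $\|q_1-q_2\|\geq ck^{-\beta s}$, for any given $0<\beta<1/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Weyl's law, for bounded real potentials, every unit interval of large wavenumbers contains a $k$ with $k^2$ at distance at least $k^{-n}$ from two given Dirichlet spectra. For such $k$ the solution operators are bounded by powers of $k$.

(i) Let $q_1=0$, choose $k$ in this way, and let $\mu\in[4k,4k+1)$ be an integer. Let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane. Put $q_2=\mu^{-s}\psi e^{\ii\mu\vartheta}$, where $0\neq\psi\in C_c^\infty(B(0,1/2))$ is independent of $\vartheta$ and vanishes near the axis.

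Multiplication by $q_2$ raises the Fourier index in $\vartheta$ by $\mu$. The Dirichlet inverse $L_0^{-1}$ preserves this index, and has norm at most $k^{-2}$ on indices of modulus at least $\mu/2$. Each term of the Born series meets the remaining indices at most once. So the series converges, with a polynomial bound in $k$. It shows that $\Pi(\Lambda_1-\Lambda_2)\Pi=0$, where $\Pi$ projects onto the indices of modulus less than $\mu/2$.

The range of $1-\Pi$ is spanned by spherical harmonics of degree $l\geq2k$. By the maximum principle, the corresponding solutions of $L_0u=0$ have radial factors at most $|x|^{l/2}$, which is at most $2^{-k}$ on $\operatorname{supp}q_2$. Identity \eqref{identity} and the symmetry of $\Lambda_j$ give $\epsilon\leq k^C2^{-k}$.

(ii) Let $r=|x|$, $\mathcal I=(5/2,7/2)$, and let $0\neq\psi\in C_c^\infty(\mathcal I)$ be real. For large $\mu$ put
\[
q_1=-q_2=\mu^{-s}\psi(r)\cos\mu r,
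\]
and choose $k\in[\mu^{1/\beta},\mu^{1/\beta}+1]$ as above. After separation of variables, the eigenvalues of $1_\Gamma(\Lambda_1-\Lambda_2)1_\Gamma$ are $\int fv_1v_2\,\dd r$. Here, for certain $\lambda\geq0$,
\[
v_j''+(k^2-\lambda r^{-2}-q_j)v_j=0,\qquad v_j(1)=1,\quad v_j(4)=0,
\]
and $\|v_j\|_{L^2}\leq k^C$ uniformly in $\lambda$.

If $\lambda\geq4k^2$, then $\lambda r^{-2}-k^2\geq\lambda/9$ on $[1,3/2]$. The solution on this interval with boundary values $1$ and $0$ is convex and lies between $0$ and $e^{-\sqrt\lambda(r-1)/3}$. Cutting it off in $(5/4,3/2)$ and using the resolvent bound gives $\|v_1\|_{L^2(\mathcal I)}\leq k^Ce^{-ck}$.

If $\lambda\leq4k^2$, then $\omega:=(1-\lambda k^{-2}r^{-2})^{1/2}\geq3/5$ on $\mathcal I$. We use the WKB solutions
\[
\exp\int\Big(\ii k\omega+\sum_{j=0}^Nk^{-j}p_j\Big)\dd r
\]
and their conjugates. The Riccati recursion expresses $p_j$ as a polynomial in $q$ and its derivatives, with smooth coefficients that are bounded uniformly in $\lambda/k^2$. It gives $p_j=O(\mu^j)$ and a residual $O(k^{-N}\mu^{N+1})$. Since $\mu\leq k^{1/2}$, these solutions determine the transfer matrix across $\mathcal I$ up to $O(k^{C-N/2})$.

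The difference $p_j(q_1)-p_j(q_2)$ contains only monomials of odd degree. It is thus a finite sum of terms $c(r)e^{\ii l\mu r}$ with $l$ odd, where $c\in C_c^\infty(\mathcal I)$ has all derivatives $O(\mu^j)$. Its integral decays faster than any power of $\mu$. Hence the two transfer matrices agree up to any power of $k^{-1}$. They have determinant one, and $\int fv_1v_2\,\dd r$ is the increment across $\mathcal I$ of the Wronskian of $v_1$ and $v_2$. So this integral is $O(k^{-N})$ for every $N$.
\end{proof}

\begin{remark}
The remainders in our estimates do not decay as $\epsilon\to0$ with $k$ fixed, so they complement the logarithmic estimates and do not replace them. We do not claim that the exponents in Theorem \ref{thm_faces} are sharp. We also do not know whether the support assumption in Theorem \ref{thm_local} can be removed.
\end{remark}

\end{document}
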